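\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\dot{\Delta}}
\newcommand{\B}[1]{\dot{B}^{#1}_{2,1}}
\newcommand{\Bz}{\dot{B}^{\sigma_0}_{2,\infty}}
\newcommand{\hd}{\frac{d}{2}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{\textbf{A short proof of global existence and optimal time-decay rates for the compressible Navier--Stokes--Euler system}}
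\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Shou proved that the compressible Navier--Stokes--Euler system in $\R^d$, $d\geq2$, has a unique global strong solution for small data in critical Besov spaces, and that this solution decays at the optimal rates. We give a short self-contained proof of these results. The $j$-th dyadic block is measured with the weight $(1+t\min\{1,4^j\})^{d+1}$, and a single a-priori estimate then yields global existence, parabolic smoothing and all the decay rates. No local well-posedness theory is used, and uniqueness follows in every dimension from one $L^2$ estimate. The argument also removes the extra smallness assumption from the sharper of their two decay theorems, and improves the rate for high frequencies.
\end{abstract}

\section{Introduction}

This paper concerns the compressible Navier--Stokes--Euler (NS--Euler) system in $\R^d$, $d\geq2$:
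\begin{equation}\label{NSE}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\mu\Delta u+(\mu+\lambda)\nabla\dv u-\kappa n(u-w),\\
&\partial_tn+\dv(nw)=0,\\
&\partial_t(nw)+\dv(nw\otimes w)+\nabla n=\kappa n(u-w).
\end{aligned}
\right.
\end{equation}
A viscous fluid with density $\rho$ and velocity $u$ exchanges momentum through a drag force with an isothermal inviscid phase with density $n$ and velocity $w$. The pressure $P$ is smooth on $(0,\infty)$ with $P'>0$, and $(\rho,u,n,w)$ tends to a constant state $(\bar\rho,0,\bar n,0)$ at infinity.

The system arises as a hydrodynamic limit of a fluid-particle model \cite{choi,choijung}. For small data in three-dimensional Sobolev spaces, Choi \cite{choi} constructed global solutions, and their optimal decay was obtained in \cite{tang,wu}. Li and Shou \cite{LS} proved global existence and optimal decay at critical regularity for all $d\geq2$. Our purpose is to give a simpler proof of their results.

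We adopt the normalization under which the theorems of \cite{LS} are stated, namely $P'(\bar\rho)=\kappa=\bar\rho=\bar n=\mu=1$ and $\lambda=-1$. Set
$$
a:=\rho-1,\qquad b:=\log n,\qquad U:=(a,u,b,w),\qquad V:=(b,w),\qquad z:=u-w.
$$
The Cauchy problem for \eqref{NSE} becomes
\begin{equation}\label{sys}
\partial_tU+LU=F(U),\qquad U|_{t=0}=U_0=(a_0,u_0,b_0,w_0),
\end{equation}
where $LU:=(\dv u,\ \nabla a-\Delta u+z,\ \dv w,\ \nabla b-z)$ and the components of $F$ are
\begin{equation}\label{F}
\begin{aligned}
&F^a:=-u\cdot\nabla a-a\dv u,\qquad F^b:=-w\cdot\nabla b,\qquad F^w:=-w\cdot\nabla w,\\
&F^u:=-u\cdot\nabla u+\Big(1-\frac{P'(1+a)}{1+a}\Big)\nabla a-\frac{a}{1+a}\Delta u+\Big(1-\frac{e^b}{1+a}\Big)z.
\end{aligned}
\end{equation}
The Besov norms and their low- and high-frequency parts (superscripts $\ell$ and $h$) are recalled in the Appendix. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{sys} such that
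\begin{equation}\label{class}
\left\{
\begin{aligned}
&a\in\mathcal C([0,T];\B{\hd-1}\cap\B{\hd}),\qquad \inf_{[0,T]\times\R^d}(1+a)>0,\\
&u\in\mathcal C([0,T];\B{\hd-1})\cap L^1(0,T;\B{\hd+1}),\qquad V\in\mathcal C([0,T];\B{\hd-1}\cap\B{\hd+1}).
\end{aligned}
\right.
\end{equation}

The first statement is the global existence theorem \cite[Theorem 1.2]{LS}.

\begin{theorem}\label{thm1}
Let $d\geq2$. There are constants $\varepsilon_0,C>0$, depending only on $d$ and $P$, such that if $U_0\in\B{\hd-1}$ and
\begin{equation}\label{X0}
\cX_0:=\|U_0\|^\ell_{\B{\hd-1}}+\|a_0\|^h_{\B{\hd}}+\|u_0\|^h_{\B{\hd-1}}+\|V_0\|^h_{\B{\hd+1}}\leq\varepsilon_0,
\end{equation}
then \eqref{sys} has a global strong solution. It is the only strong solution on any interval $[0,T]$, and for all $t>0$,
\begin{equation}\label{bound}
\begin{aligned}
&\|U\|^\ell_{\widetilde L^\infty_t(\B{\hd-1})}+\|U\|^\ell_{L^1_t(\B{\hd+1})}+\|u-w\|^\ell_{L^1_t(\B{\hd})}+\|u-w\|^\ell_{\widetilde L^2_t(\B{\hd-1})}\\
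&\quad+\|a\|^h_{\widetilde L^\infty_t(\B{\hd})}+\|u\|^h_{\widetilde L^\infty_t(\B{\hd-1})}+\|V\|^h_{\widetilde L^\infty_t(\B{\hd+1})}
+\|a\|^h_{L^1_t(\B{\hd})}+\|(u,V)\|^h_{L^1_t(\B{\hd+1})}\leq C\cX_0.
\end{aligned}
\end{equation}
\end{theorem}

The second statement contains both decay theorems \cite[Theorems 1.3 and 1.4]{LS}.

\begin{theorem}\label{thm2}
The solution of Theorem \ref{thm1} satisfies, for $t\geq1$,
\begin{equation}\label{dech}
\|a(t)\|^h_{\B{\hd}}+\|(u,b,w)(t)\|^h_{\B{\hd+1}}\leq C\cX_0(1+t)^{-(d+1)}.
\end{equation}
If moreover $\delta_0:=\|U_0\|^\ell_{\Bz}+\cX_0$ is finite for some $\sigma_0\in[-\hd,\hd-1)$, then for $\sigma\in(\sigma_0,\hd+1]$ and $t\geq1$,
\begin{equation}\label{decl}
\left\{
\begin{aligned}
&\|U(t)\|^\ell_{\B{\sigma}}\leq C\delta_0(1+t)^{-\frac12(\sigma-\sigma_0)},\\
&\|(u-w)(t)\|^\ell_{\B{\sigma}}\leq C\delta_0(1+t)^{-\frac12(1+\sigma-\sigma_0)},\\
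&\|(u-w)(t)\|^\ell_{\Bz}\leq C\delta_0(1+t)^{-\frac12},
\end{aligned}
\right.
\end{equation}
where $C$ depends only on $d$, $P$ and $\sigma-\sigma_0$.
\end{theorem}

\begin{remark}
The quantities $\cX_0$ and $\delta_0$ are equivalent to those in \cite{LS}. There, the rates \eqref{decl} with $\sigma>\hd-1$ require $\|U_0\|^\ell_{\Bz}$ to be small, and the best high-frequency exponent is $\frac12(d+1-2\sigma_0)-\varepsilon<d+1$. As in \cite{LS}, ``optimal'' refers to the rates of the heat equation; we prove no lower bounds. The local existence theorem for large data, \cite[Theorem 1.1]{LS}, is neither used nor reproved here.
\end{remark}

The critical theory began with Danchin \cite{danchin00} for the compressible Navier--Stokes equations. It has been extended to damped hyperbolic systems \cite{CBD} and to general partially diffusive systems \cite{AD}. Decay in this setting is usually proved after existence, by a second round of nonlinear estimates \cite{BSXZ,danchin26,DX,XX}, and \cite{BSXZ,XX} show how to avoid smallness in $\Bz$. The recent paper \cite{LS26} follows the same plan for a fluid-particle system. In \cite{LS} it involves a large-data local theory, three Lyapunov functionals, and separate nonlinear estimates for the critical norm, for the $\Bz$ norm and for each decay theorem. Uniqueness is proved there separately for $d\geq3$ and $d=2$.

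We now describe the three points that shorten the proof.

First, we measure the $j$-th dyadic block, multiplied by $(1+t\min\{1,4^j\})^{d+1}$, in the time norm
$$
\langle y\rangle_p=\max\big\{\|y\|_{L^p},\ \sup_t t^{1/p}y(t)\big\}.
$$
This norm obeys the same H\"older and Duhamel inequalities as $L^p$. The weight is absorbed by the linear dissipation, and it passes through products because it is nondecreasing and doubling in $j$. Hence the weighted estimate takes no more work than the unweighted one, and it already contains Theorem \ref{thm2}.

Second, one constant-coefficient semigroup bound controls $U$ at all frequencies, with every nonlinear term treated as a source. The remaining derivatives at high frequencies are recovered successively from the unknowns
$$
\theta=a+\Delta^{-1}\dv u,\qquad \beta=b+\tfrac12\Delta^{-1}\dv w,
$$
which are damped, so that the plain $L^2$ energy suffices for them. All these estimates hold for the Friedrichs approximation, which is therefore global.

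Third, the a-priori estimate gives $\sqrt t\,\nabla u\in L^2_t(L^\infty)$. With this bound, uniqueness is an $L^2$ estimate in Lagrangian coordinates.

Most of the ingredients have antecedents. The semigroup bound is of Shizuta--Kawashima type \cite{SK}, and its cross terms are those used in \cite{LS}. We also take from \cite{LS} the damped equation for $u-w$, its use for the nonlinear drag term, and the order in which $a$, $u$ and $V$ are estimated at high frequencies. The unknown $\theta$ is a linear version of the quantity used by Desjardins \cite{desj}, and $\nabla\theta$ appears in the energy functional of \cite{danchin00}; compare the effective velocity of \cite{haspot}. The factors $t^{1/p}$ go back to Kato \cite{kato}. Our weight is a polynomial analogue of the Gevrey multipliers from which decay is deduced in \cite{CDX,OT}. The uniqueness argument adapts the Lagrangian $L^2$ method of \cite{DFP,hoff} to two velocities.

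Section \ref{sec:global} proves the a-priori estimate and constructs the solution. Section \ref{sec:uniq} proves uniqueness, and Section \ref{sec:decay} reads off the decay rates. The Appendix fixes the notation and proves the three elementary lemmas that we need.

\section{Global existence}\label{sec:global}

\subsection{The a-priori estimates}

We write $\|\cdot\|$ for the $L^2(\R^d)$ norm and $|f|_j:=\|\D_jf\|$. Put
$$
N:=d+1,\qquad m_j:=\min\{1,4^j\},\qquad \omega_j(t):=(1+m_jt)^N.
$$
The value of $N$ matters only in Section \ref{sec:decay}. For $T>0$, $p\in\{1,2,\infty\}$ and a function $y\geq0$ on $(0,T)$, define
$$
\langle y\rangle_p:=\max\Big\{\|y\|_{L^p(0,T)},\ \operatorname*{ess\,sup}_{0<t<T}t^{1/p}y(t)\Big\}.
$$
Clearly $\langle y_1y_2\rangle_p\leq\langle y_1\rangle_{p_1}\langle y_2\rangle_{p_2}$ if $\frac1p=\frac1{p_1}+\frac1{p_2}$, and $\langle y\rangle_2^2\leq\langle y\rangle_1\langle y\rangle_\infty$. For $f=f(t,x)$ we set
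\begin{equation}\label{norms}
[f]_{j,p}:=\langle\omega_j|f|_j\rangle_p,\qquad \|f\|_{p,\sigma,r}:=\big\|\{2^{j\sigma}[f]_{j,p}\}_{j\in\Z}\big\|_{\ell^r},\qquad \|f\|_{p,\sigma}:=\|f\|_{p,\sigma,1}.
\end{equation}
The last two notations also apply to any sequence of nonnegative functions of time in place of $\{|f|_j\}$.

Let $Z:=(U,\nabla a,\nabla^2V)$, and let $Z_0$ be formed in the same way from $U_0$, so that $\|Z_0\|_{\B{\hd-1}}\sim\cX_0$. The size of the $j$-th block of a solution is
\begin{equation}\label{xj}
x_j:=[Z]_{j,\infty}+m_j[Z]_{j,1}+4^j[u]_{j,1}+[z]_{j,2}+2^j[z]_{j,1},
\end{equation}
and we set
$$
X:=\sum_{j\in\Z}2^{j(\hd-1)}x_j,\qquad Y:=\sup_{j\in\Z}2^{j\sigma_0}x_j.
$$
Since $\omega_j\geq1$, the left-hand side of \eqref{bound} at time $T$ is at most $CX$. By $\langle y\rangle_2^2\leq\langle y\rangle_1\langle y\rangle_\infty$, we have for $j\leq0$ as well as for $j\geq0$
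\begin{equation}\label{control}
[Z]_{j,\infty}+[(\nabla U,z)]_{j,2}+[\nabla^2(u,V)]_{j,1}\lesssim x_j.
\end{equation}
In particular $\sum_j\|\D_j(a,b)\|_{L^\infty}\lesssim X$ on $[0,T]$.

Let $\En$ be the orthogonal projector of $L^2$ onto the space $L^2_n$ of functions with spectrum in $\{1/n\leq|\xi|\leq n\}$. The Friedrichs approximation of \eqref{sys} is
\begin{equation}\label{app}
\partial_tU+LU=\En F(U),\qquad U|_{t=0}=\En U_0.
\end{equation}

\begin{prop}\label{prop}
There are $c_0,C_0>0$, depending only on $d$ and $P$, with the following property. If $U\in\mathcal C^1([0,T];L^2_n)$ solves \eqref{app} and $X\leq c_0$, then $|(a,b)|\leq\frac12$ and
\begin{equation}\label{apriori}
X\leq C_0\cX_0,\qquad Y\leq C_0\delta_0\quad\text{for every }\sigma_0\in[-\tfrac d2,\tfrac d2-1).
\end{equation}
Moreover $[F(U)]_{j,2}\leq C_j$ for all $j\in\Z$, with $C_j$ independent of $n$ and $T$.
\end{prop}

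The proposition is proved in Subsections \ref{sub:low}--\ref{sub:nl}. We first deduce the existence of a global solution.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}: existence.}

\smallskip
\textbf{Step 1: Global approximate solutions.} By Bernstein's inequality, \eqref{app} is an ordinary differential equation in $\{U\in L^2_n:\|a\|_{L^\infty}<1\}$. Its vector field is bounded and Lipschitz on bounded subsets of $\{\|a\|_{L^\infty}\leq\frac34\}$. Let $U^n$ be the maximal solution. Only finitely many $x_j$ are nonzero, so $X$ depends continuously on $T$, and its limit as $T\to0$ is at most $C\cX_0$. Choose $\varepsilon_0$ with $\max\{C,C_0\}\varepsilon_0\leq c_0/2$. By Proposition \ref{prop}, $X$ never reaches $c_0$. Thus $U^n$ stays bounded in $L^2_n$ with $|a^n|\leq\frac12$. It is therefore global and satisfies the conclusions of the proposition for every $T$.

\smallskip
\textbf{Step 2: Compactness.} The sequence $U^n$ is bounded in $L^\infty(\R_+;L^d)$, so a subsequence has a weak-$*$ limit $U$. For each $j$ and $T$, equation \eqref{app} and the bound on $[F(U^n)]_{j,2}$ show that $\D_jU^n$ is bounded in $\mathcal C^{1/2}([0,T];L^2)$. By Bernstein's inequality and the Arzel\`a--Ascoli theorem, $\D_jU^n\to\D_jU$ locally uniformly on $[0,\infty)\times\R^d$. Hence $\D_jU(0)=\D_jU_0$ and $\D_jU\in\mathcal C(\R_+;L^2)$. By Fatou's lemma, $U$ satisfies \eqref{apriori} for every $T$, and so \eqref{bound}. Since $\sum_j2^{j(\hd-1)}\sup_t|Z|_j<\infty$, we have $Z\in\mathcal C(\R_+;\B{\hd-1})$. As $|a|\leq\frac12$, this gives \eqref{class}.

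\smallskip
\textbf{Step 3: Convergence.} Fix $0<\tau<T$. By \eqref{control}, uniformly in $n$ and $t\in[\tau,T]$, the functions $U^n$ are bounded in $L^\infty$, the functions $\nabla U^n$, $z^n$, $\Delta u^n$ are bounded in $L^d$, and
$$
\|\D_jU^n\|_{L^\infty}\lesssim2^j,\qquad \|\D_jU^n\|_{L^d}\lesssim\tau^{-\frac12}2^{-j}.
$$
The last two bounds control the tails of $\sum_j\D_jU^n$, so $U^n\to U$ in $L^2_{\rm loc}((0,\infty)\times\R^d)$. Each term of $F(U^n)$ is thus the product of a strongly and a weakly convergent factor in $L^2_{\rm loc}$, and it is bounded in $L^\infty(\tau,T;L^d)$. Hence $F(U^n)\to F(U)$ weakly-$*$ in that space. Since $\D_j\En=\D_j$ for large $n$, we obtain $\D_j(\partial_tU+LU-F(U))=0$ for every $j$. After integration in time all terms lie in $L^d$, so $U$ solves \eqref{sys}. \qed

\medskip
In the rest of this section, $U$ is as in Proposition \ref{prop} and $F=F(U)$.

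\subsection{Low-frequency analysis}\label{sub:low}

\begin{lemma}\label{lem:low}
For all $j\in\Z$ and $p\in\{1,2,\infty\}$,
\begin{equation}\label{base}
m_j^{1/p}[U]_{j,p}\lesssim|U_0|_j+[F]_{j,1}.
\end{equation}
For $j\leq0$, we have $x_j\lesssim|U_0|_j+[F]_{j,1}$.
\end{lemma}

\begin{proof}
Consider first a solution of $\partial_tU+LU=0$ with spectrum in the $j$-th dyadic annulus. Then
$$
\frac{d}{dt}\|U\|^2=-2\mathcal D,\qquad \mathcal D:=\|\nabla u\|^2+\|z\|^2\gtrsim m_j\|(u,w)\|^2.
$$
The quantity $I:=(u\,|\,\nabla a)+(w\,|\,\nabla b)$ satisfies $|I|\lesssim2^j\|U\|^2$ and
$$
\begin{aligned}
\frac{dI}{dt}&=-\|\nabla(a,b)\|^2+\|\dv u\|^2+\|\dv w\|^2+(\Delta u-z\,|\,\nabla a)+(z\,|\,\nabla b)\\
&\leq-\tfrac12\|\nabla(a,b)\|^2+C(1+4^j)\mathcal D.
\end{aligned}
$$
For a small fixed $\eta>0$, the functional $\mathcal E:=\|U\|^2+\eta(1+4^j)^{-1}I$ is therefore equivalent to $\|U\|^2$, and $\mathcal E'\leq-2cm_j\mathcal E$. This proves $|e^{-tL}f|_j\lesssim e^{-cm_jt}|f|_j$. Duhamel's formula for \eqref{app} and Lemma \ref{lem:time} give \eqref{base}.

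Now let $j\leq0$, so that $m_j=4^j$ and $|Z|_j\sim|U|_j$. Then \eqref{base} bounds the first three terms of \eqref{xj}. The relative velocity solves
$$
\partial_tz+2z=\nabla(b-a)+\Delta u+\En(F^u-F^w).
$$
By Lemma \ref{lem:time}, $[z]_{j,p}\lesssim|U_0|_j+[F]_{j,1}+2^j[U]_{j,p}$. Together with \eqref{base} for $p=2$ and $p=1$, this bounds the last two terms of \eqref{xj}.
\end{proof}

\subsection{High-frequency analysis}

Let $\cR:=\Delta^{-1}\dv$, and let $\Q:=\nabla\cR$ be the orthogonal projector onto gradients. Define
$$
\theta:=a+\cR u,\qquad \beta:=b+\tfrac12\cR w,\qquad W:=(\beta,w).
$$
Using $\cR\nabla=\mathrm{Id}$ and $\cR\Delta=\dv$, we obtain from \eqref{app}
\begin{equation}\label{eff}
\left\{
\begin{aligned}
&\partial_t\theta+\theta=\cR(w+\En F^u)+\En\big(-u\cdot\nabla\theta+u\cdot\Q u-a\dv u\big),\\
&\partial_t\beta+\dv w+\tfrac12\beta+\tfrac14\cR w=\tfrac12\cR(u+\En F^w)+\En\big(-w\cdot\nabla\beta+\tfrac12w\cdot\Q w\big),\\
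&\partial_tw+\nabla\beta+w-\tfrac12\Q w=u-\En(w\cdot\nabla w).
\end{aligned}
\right.
\end{equation}
With the bilinear majorant $\cB_j$ defined in \eqref{Bj}, put
$$
\cH_j:=\cB_j(u,u)+\cB_j\big(\nabla u,(a,\theta)\big)+\cB_j\big(\nabla w,(w,\nabla W)\big).
$$

\begin{lemma}\label{lem:high}
For $j\geq0$, we have $x_j\lesssim r_j:=|Z_0|_j+[F]_{j,1}+2^j\langle\omega_j\cH_j\rangle_1$.
\end{lemma}

\begin{proof}
Apply $\D_j$ to \eqref{eff} and take the inner products with $\D_j\theta$ and $\D_jW$. The projector $\En$ drops out, because it is self-adjoint and fixes these functions. The terms $\dv w$ and $\nabla\beta$ cancel. Since $|\cR w|_j\leq\frac43|w|_j$, the other linear terms on the left of the last two equations contribute at least
$$
\tfrac12|\beta|_j^2-\tfrac13|w|_j|\beta|_j+\tfrac12|w|_j^2\geq\tfrac13|W|_j^2.
$$
We bound the transport terms by \eqref{transport} and the other products by \eqref{product}. In particular,
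$$
|\cR F^w|_j+|w\cdot\Q w|_j\lesssim2^{-j}\big(|w\cdot\nabla w|_j+|\nabla(w\cdot\Q w)|_j\big)\lesssim2^{-j}\cB_j(\nabla w,w).
$$
Together with the heat equation for $u$, this gives
\begin{align}
\tfrac12\tfrac{d}{dt}|\theta|_j^2+|\theta|_j^2&\leq C\big(2^{-j}|(w,F)|_j+\cH_j\big)|\theta|_j,\label{h1}\\
\tfrac12\tfrac{d}{dt}|u|_j^2+\tfrac9{16}4^j|u|_j^2&\leq C|(\nabla a,z,F)|_j\,|u|_j,\label{h2}\\
\tfrac12\tfrac{d}{dt}|W|_j^2+\tfrac13|W|_j^2&\leq C\big(|u|_j+2^{-j}\cH_j\big)|W|_j.\label{h3}
\end{align}
By \eqref{base}, $[U]_{j,p}\lesssim r_j$ for $p\in\{1,2,\infty\}$. We now apply Lemma \ref{lem:time} to \eqref{h1}, \eqref{h2} and \eqref{h3} in turn, noting that $|V|_j\sim|W|_j$:
$$
\begin{aligned}
[\nabla a]_{j,p}&\lesssim2^j[\theta]_{j,p}+[u]_{j,p}\lesssim r_j+[w]_{j,1}\lesssim r_j,\\
4^j[u]_{j,1}&\lesssim r_j+[(\nabla a,z)]_{j,1}\lesssim r_j,\\
4^j[V]_{j,p}&\lesssim r_j+4^j[u]_{j,1}\lesssim r_j.
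\end{aligned}
$$
Finally $[z]_{j,2}+2^j[z]_{j,1}\lesssim[U]_{j,2}+4^j[(u,w)]_{j,1}\lesssim r_j$.
\end{proof}

\subsection{The proof of Proposition \ref{prop}}\label{sub:nl}

Take $c_0$ so small that $\sum_j\|\D_j(a,b)\|_{L^\infty}\leq\frac12$. By \eqref{control} and the definitions of $\theta$ and $W$,
\begin{equation}\label{crit}
\|U\|_{2,\hd}+\|\nabla(u,w)\|_{1,\hd}+\|(a,V,\theta,\nabla W)\|_{\infty,\hd}\lesssim X.
\end{equation}
According to \eqref{F}, every term of $F$ has one of the forms
$$
\Phi\,\nabla U,\qquad \Phi(a,b)\,z,\qquad \Phi(a)\,\Delta u,
$$
where $\Phi$ is a component of $U$ or a smooth function of $(a,b)$ vanishing at the origin. Lemmas \ref{lem:prod} and \ref{lem:comp} give, for $(\sigma,r)=(\hd-1,1)$ and for $(\sigma,r)=(\sigma_0,\infty)$,
$$
\|F\|_{1,\sigma,r}\lesssim\|U\|_{2,\hd}\|(\nabla U,z)\|_{2,\sigma,r}+\|a\|_{\infty,\hd}\|\Delta u\|_{1,\sigma,r}\lesssim X\,\big\|\{2^{j\sigma}x_j\}\big\|_{\ell^r}.
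$$
Here we used \eqref{control} and \eqref{crit}. Likewise,
$$
\|\cH\|_{1,\hd}\lesssim\|u\|_{2,\hd}^2+\|\nabla(u,w)\|_{1,\hd}\|(a,\theta,w,\nabla W)\|_{\infty,\hd}\lesssim X^2.
$$
Summing the bounds of Lemmas \ref{lem:low} and \ref{lem:high}, we get
$$
X\lesssim\cX_0+X^2.
$$
Using Lemma \ref{lem:low} for $j\leq0$, and $2^{j\sigma_0}x_j\leq X$ for $j\geq0$, we also get
$$
Y\lesssim\|U_0\|^\ell_{\Bz}+XY+X.
$$
The constants do not depend on $\sigma_0$, and $X$ and $Y$ are finite. So \eqref{apriori} follows if $c_0$ is small enough.

For the last assertion, note that $\hd-2\geq-\hd$. The same two lemmas show that
$$
\|\Phi\nabla U\|_{2,\hd-2,\infty}+\|\Phi z\|_{2,\hd-1}+\|\Phi\Delta u\|_{2,\hd-2,\infty}
\lesssim\|U\|_{2,\hd}\|U\|_{\infty,\hd-1}+\|(a,b)\|_{\infty,\hd}\|(z,\nabla u)\|_{2,\hd-1},
$$
which is at most $CX^2$. \qed

\section{Uniqueness}\label{sec:uniq}

Let $U_1$ be the solution constructed above, and let $U_2$ be any strong solution on $[0,T]$ with the same data. In this section constants may depend on $T$ and on both solutions. By \eqref{class}, interpolation and embedding, $\rho_i$, $\rho_i^{-1}$, $V_i$ and $\nabla V_i$ are bounded, and
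$$
\nabla\rho_i,\ u_i\in L^\infty_T(L^d),\qquad u_i\in L^2_T(L^\infty),\qquad \nabla u_i\in L^1_T(L^\infty)\cap L^2_T(L^d),\qquad \partial_tu_i,\ \nabla^2u_i\in L^1_T(L^d).
$$
For the first solution only, we also use that $\langle\|\nabla u_1\|_{L^\infty}\rangle_1\lesssim X$. This gives
\begin{equation}\label{key}
\int_0^Tt\|\nabla u_1\|_{L^\infty}^2\,dt<\infty.
\end{equation}

Let $\Psi_i(t,y)$ be the flow of $u_i$, and set $A_i:=D\Psi_i$, $J_i:=\det A_i$ and $v_i:=u_i\circ\Psi_i$. Then $\Psi_i-y$, $A_i$ and $A_i^{-1}$ are bounded, and $J_i>0$. The chain rule, justified by mollification in $x$, gives $J_i\,\rho_i\circ\Psi_i=\rho_0:=1+a_0$ and $v_i\in W^{1,1}(0,T;L^d)$. Changing variables in the weak form of the momentum equation, we find
\begin{equation}\label{lag}
\rho_0\partial_tv_i=\dv S_i+f_i,
\end{equation}
where
$$
S_i:=Dv_i\,J_iA_i^{-1}A_i^{-\top}-P(\rho_0/J_i)J_iA_i^{-\top},\qquad f_i:=J_ie^{b_i\circ\Psi_i}(w_i\circ\Psi_i-v_i).
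$$
Write $\delta v:=v_2-v_1$, and similarly for the other differences. Let $\zeta:=\Psi_2-\Psi_1=\int_0^t\delta v\,ds$. The matrices $A_i$ stay in a compact subset of $\{\det A>0\}$, on which smooth functions are Lipschitz. Since $V_1$ is Lipschitz in $x$, we have pointwise
\begin{equation}\label{diff}
\begin{aligned}
\big|\delta S-D\delta v\,J_2A_2^{-1}A_2^{-\top}\big|&\lesssim(1+\|\nabla u_1\|_{L^\infty})|D\zeta|,\\
|\delta f|&\lesssim|\delta v|+(1+\|u_1\|_{L^\infty})\big(|\zeta|+|D\zeta|+|\delta V\circ\Psi_2|\big),\\
|\delta u\circ\Psi_2|&\leq|\delta v|+\|\nabla u_1\|_{L^\infty}|\zeta|.
\end{aligned}
\end{equation}

Let $\|\cdot\|_*$ be the norm of $L^2(e^{-|y|}dy)$. This space contains $L^d$ and $L^\infty$, so all the norms below are finite for a.e.\ $t$. Moreover $\|g\circ\Psi_2\|_*\sim\|g\|_*$ and $|\nabla e^{-|y|}|\leq e^{-|y|}$. Test the difference of the equations \eqref{lag} with $e^{-|y|}\delta v$. The matrix $J_2A_2^{-1}A_2^{-\top}$ is uniformly positive definite, so \eqref{diff} and Young's inequality give
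\begin{equation}\label{u1}
\frac{d}{dt}\|\sqrt{\rho_0}\,\delta v\|_*^2+c\|D\delta v\|_*^2\lesssim(1+\|u_1\|_{L^\infty}^2)\|(\delta v,\delta V)\|_*^2+(1+\|\nabla u_1\|_{L^\infty}^2)\|(\zeta,D\zeta)\|_*^2.
\end{equation}
We keep the inviscid phase in Eulerian coordinates, where $\delta V$ solves the symmetric hyperbolic system
$$
\partial_t\delta V+w_2\cdot\nabla\delta V+(\dv\delta w,\nabla\delta b)=-\delta w\cdot\nabla V_1+(0,\delta u-\delta w).
$$
Testing with $e^{-|x|}\delta V$ and using the last line of \eqref{diff}, we obtain
\begin{equation}\label{u2}
\frac{d}{dt}\|\delta V\|_*^2\lesssim\|(\delta V,\delta u)\|_*^2\lesssim\|(\delta v,\delta V)\|_*^2+\|\nabla u_1\|_{L^\infty}^2\|\zeta\|_*^2.
\end{equation}
Set
$$
E(t):=\sup_{s\leq t}\|(\delta v,\delta V)(s)\|_*^2+\int_0^t\|D\delta v\|_*^2\,ds<\infty.
$$
By the Cauchy--Schwarz inequality, $\|(\zeta,D\zeta)(t)\|_*^2\lesssim tE(t)$. Adding \eqref{u1} and \eqref{u2} and integrating, we arrive at
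$$
E(t)\lesssim\int_0^t\big(1+\|u_1\|_{L^\infty}^2+s\|\nabla u_1\|_{L^\infty}^2\big)E(s)\,ds.
$$
By \eqref{key} and Gr\"onwall's lemma, $E=0$. Hence $V_1=V_2$, $v_1=v_2$ and $\Psi_1=\Psi_2$, and therefore $u_1=u_2$ and $\rho_1=\rho_2$. This completes the proof of Theorem \ref{thm1}. \qed

\section{Optimal time-decay rates}\label{sec:decay}

\noindent\textbf{Proof of Theorem \ref{thm2}.} The solution satisfies \eqref{apriori} for every $T$, and its blocks are continuous in time. By the definition \eqref{xj}, for all $t>0$ and $j\in\Z$,
\begin{equation}\label{pointwise}
|Z(t)|_j+t^{\frac12}|z(t)|_j+t\,4^j|u(t)|_j\leq(1+m_jt)^{-N}x_j.
\end{equation}
Let $t\geq1$. For $j\geq-1$ we have $m_j\geq\frac14$. Multiplying \eqref{pointwise} by $2^{j(\hd-1)}$ and summing over these $j$ gives \eqref{dech}.

For $j\leq0$ we have $m_j=4^j$ and $x_j\leq C_0\delta_02^{-j\sigma_0}$. This gives the last line of \eqref{decl} at once. The first two lines follow because $s:=\sigma-\sigma_0$ lies in $(0,N]$, so that
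$$
\sum_{j\leq0}\frac{2^{js}}{(1+4^jt)^N}\leq t^{-\frac s2}\sum_{j\in\Z}\frac{(4^jt)^{s/2}}{(1+4^jt)^N}\leq C_s\,t^{-\frac s2}.
$$
The proof is complete. \qed

\section{Appendix: Littlewood--Paley decomposition and weighted estimates}

We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ if also $B\lesssim A$. The $L^2$ inner product is $(\cdot\,|\,\cdot)$, and tuples carry the Euclidean norm. Let $\D_j=\varphi(2^{-j}D)$ be the usual homogeneous dyadic blocks, with $\varphi$ smooth, radial and supported in $\{\frac34\leq|\xi|\leq\frac83\}$, and $\sum_j\varphi(2^{-j}\xi)=1$ for $\xi\neq0$. With $|f|_j=\|\D_jf\|_{L^2}$, the Besov and Chemin--Lerner norms are
$$
\|f\|_{\dot B^s_{2,r}}:=\big\|\{2^{js}|f|_j\}_j\big\|_{\ell^r},\qquad \|f\|_{\widetilde L^p_T(\dot B^s_{2,r})}:=\big\|\{2^{js}\|\D_jf\|_{L^p(0,T;L^2)}\}_j\big\|_{\ell^r}.
$$
The superscripts $\ell$ and $h$ restrict $j$ to $j\leq0$ and to $j\geq-1$, respectively.

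We use the following facts from \cite[Chapter 2]{BCD}. If $f$ has spectrum in a ball $\{|\xi|\leq C2^j\}$ and $1\leq p\leq q\leq\infty$, then $\|\nabla^kf\|_{L^q}\lesssim2^{j(k+\frac dp-\frac dq)}\|f\|_{L^p}$ (Bernstein's inequality). For any $f$, we have $|\nabla^kf|_j\sim2^{jk}|f|_j$. It follows that $\B{\hd-1}\hookrightarrow L^d$ and $\B{\hd}\hookrightarrow L^\infty$. Finally, the mean value theorem gives
\begin{equation}\label{comm}
\|\D_j(vg)-v\D_jg\|\lesssim2^{-j}\|\nabla v\|_{L^\infty}\|g\|.
\end{equation}

The weights of Section \ref{sec:global} enter only through the two inequalities
\begin{equation}\label{weights}
\omega_j(t)\leq\omega_j(\tau)\,\omega_j(t-\tau)\quad(0\leq\tau\leq t),\qquad \omega_j\leq4^{N(j-k)_+}\omega_k.
\end{equation}

The first lemma is the Duhamel estimate.

\begin{lemma}\label{lem:time}
Let $\nu\geq cm_j$ for a fixed $c>0$, and let $y,g,h\geq0$ satisfy
$$
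y(t)\lesssim e^{-\nu t}y_0+\int_0^te^{-\nu(t-\tau)}(g+h)(\tau)\,d\tau,\qquad 0<t<T.
$$
This holds in particular if $\frac12(y^2)'+\nu y^2\leq C(g+h)y$ and $y(0)\leq y_0$. Then, for $p\in\{1,2,\infty\}$,
$$
\langle\omega_jy\rangle_p\lesssim\nu^{-\frac1p}\big(y_0+\langle\omega_jg\rangle_1\big)+\nu^{-1}\langle\omega_jh\rangle_p.
$$
\end{lemma}

\begin{proof}
By \eqref{weights}, $\omega_j(t)\lesssim e^{\nu(t-\tau)/2}\omega_j(\tau)$. So $\omega_jy$, $\omega_jg$, $\omega_jh$ satisfy the hypothesis with $\nu/2$ in place of $\nu$, and it suffices to treat $\omega_j=1$. Since $\langle\cdot\rangle_p$ scales like the $L^p$ norm, we may also take $\nu=1$. The $L^p$ bound is then Young's inequality. For the pointwise bound, split the integral at $t/2$. The two parts are at most
$$
e^{-t/2}\big(\|g\|_{L^1}+t^{1-\frac1p}\|h\|_{L^p}\big)\qquad\text{and}\qquad \min\{1,2/t\}\langle g\rangle_1+(2/t)^{\frac1p}\langle h\rangle_p.
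$$
Both are $\lesssim t^{-1/p}(\langle g\rangle_1+\langle h\rangle_p)$, and $e^{-t}\lesssim t^{-1/p}$.
\end{proof}

The second lemma treats products and transport terms together, by the usual frequency trichotomy behind Bony's decomposition. Let $\Gamma_j$ be the set of $(k,l)\in\Z^2$ for which the two largest of $j,k,l$ differ by at most $2$. Define the symmetric expression
\begin{equation}\label{Bj}
\cB_j(f,g):=\sum_{(k,l)\in\Gamma_j}2^{\hd\min\{j,k,l\}}|f|_l\,|g|_k.
\end{equation}

\begin{lemma}\label{lem:prod}
For $f,g\in L^2$,
\begin{equation}\label{product}
|fg|_j\lesssim\cB_j(f,g).
\end{equation}
For real $v,g\in L^2_n$, with a constant independent of $n$,
\begin{equation}\label{transport}
\big|\big(\D_j(v\cdot\nabla g)\,\big|\,\D_jg\big)\big|\lesssim|g|_j\min\big\{\cB_j(\nabla v,g),\ 2^{-j}\cB_j(\nabla v,\nabla g)\big\}.
\end{equation}
Let $\frac1p=\frac1{p_1}+\frac1{p_2}$. If $r=1$ and $\sigma\in\{\hd-1,\hd\}$, or if $r=\infty$ and $\sigma\in[-\hd,\hd-1]$, then
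\begin{equation}\label{law}
\|\cB(f,g)\|_{p,\sigma,r}\leq C\|f\|_{p_1,\hd}\|g\|_{p_2,\sigma,r},
\end{equation}
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Write $f_l=\D_lf$, and similarly for $g$ and $v$. By the triangle inequality for frequencies, $\D_j(f_lg_k)=0$ unless $(k,l)\in\Gamma_j$. Bernstein's inequality at the smallest of the three frequencies gives
\begin{equation}\label{tri}
|f_lg_k|_j\lesssim2^{\hd\min\{j,k,l\}}|f|_l|g|_k.
\end{equation}
This proves \eqref{product}.

For \eqref{transport}, decompose $v=\sum_lv_l$. If $l\geq j-2$, then $k\leq l+4$ on $\Gamma_j$, and we apply \eqref{tri} to $v_l\cdot\nabla g_k$. If $l\leq j-3$, then
$$
\D_j(v_l\cdot\nabla g)=v_l\cdot\nabla g_j+\sum_{|k-j|\leq2}\big(\D_j(v_l\cdot\nabla g_k)-v_l\cdot\D_j\nabla g_k\big).
$$
We integrate by parts in $(v_l\cdot\nabla g_j\,|\,g_j)$, apply \eqref{comm} to the sum, and use $\|\nabla v_l\|_{L^\infty}\lesssim2^{l(\hd+1)}|v|_l$. In both cases the derivative is counted at the lower of the two frequencies. That is, the left-hand side of \eqref{transport} is
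$$
\lesssim|g|_j\sum_{(k,l)\in\Gamma_j}2^{\min\{k,l\}}2^{\hd\min\{j,k,l\}}|v|_l|g|_k.
$$
On $\Gamma_j$ we have $\min\{k,l\}\leq l$ and $\min\{k,l\}\leq k+l-j+2$, which gives \eqref{transport}.

For \eqref{law}, note that $j\leq\max\{k,l\}+2$ on $\Gamma_j$, so $\omega_j\lesssim\omega_k\omega_l$ by \eqref{weights}. H\"older's inequality in time gives
$$
2^{j\sigma}\langle\omega_j\cB_j(f,g)\rangle_p\lesssim\sum_l2^{\hd l}[f]_{l,p_1}\sum_kK^l_{jk}\,2^{k\sigma}[g]_{k,p_2},
$$
where $K^l_{jk}:=2^{\sigma(j-k)+\hd(\min\{j,k,l\}-l)}$ on $\Gamma_j$ and $K^l_{jk}:=0$ elsewhere. According to which index is the smallest,
$$
K^l_{jk}\lesssim
\begin{cases}
1,&l\text{ smallest},\quad|j-k|\leq2,\\
2^{-(\hd-\sigma)(j-k)},&k\text{ smallest},\quad|j-l|\leq2,\\
2^{-(\hd+\sigma)(k-j)},&j\text{ smallest},\quad|k-l|\leq2.
\end{cases}
$$
Hence $\sup_{k,l}\sum_jK^l_{jk}\leq C$ for $\sigma\in\{\hd-1,\hd\}$, and $\sup_{j,l}\sum_kK^l_{jk}\leq C$ for $\sigma\in[-\hd,\hd-1]$. So $K^l$ is bounded on $\ell^r$ uniformly in $l$, and summing over $l$ gives \eqref{law}.
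\end{proof}

The last lemma is the composition estimate, proved by Meyer's linearization \cite[Chapter 2]{BCD}.

\begin{lemma}\label{lem:comp}
Let $\Phi$ be smooth near the closed ball of radius $\frac12$ about the origin, with $\Phi(0)=0$. If $f(t)\in L^2_n$ and $\sum_k\|\D_kf(t)\|_{L^\infty}\leq\frac12$ for $t\in[0,T]$, then
$$
\|\Phi(f)\|_{p,\hd}\lesssim\|f\|_{p,\hd},\qquad p\in\{1,2,\infty\},
$$
with a constant depending only on $d$ and $\Phi$.
\end{lemma}

\begin{proof}
By telescoping,
$$
\Phi(f)=\sum_kq_k\D_kf,\qquad q_k:=\int_0^1\Phi'\Big(\sum_{l<k}\D_lf+s\D_kf\Big)ds.
$$
Bernstein's inequality and the chain rule give $\|\nabla^iq_k\|_{L^\infty}\lesssim2^{ki}$ for each $i\geq0$. Therefore
$$
|q_k\D_kf|_j\lesssim2^{-ji}\|\nabla^i(q_k\D_kf)\|\lesssim2^{(k-j)i}|f|_k.
$$
Take $i=0$ if $k\geq j$, and $i=2N+d$ if $k<j$. By \eqref{weights},
$$
2^{\hd j}[\Phi(f)]_{j,p}\lesssim\sum_k2^{-\hd|j-k|}\,2^{\hd k}[f]_{k,p}.
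$$
Summing over $j$ completes the proof.
\end{proof}

\end{document}
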